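\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\fp}{\mathop{\rm f.p.}\!}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\begin{document}

\begin{center}
\large\bf Exact Exchange Shift of the Quark Mass in a Constant\\
Chromomagnetic Field at Finite Temperature and Density
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The one-loop exchange shift of the quark ground state in a constant chromomagnetic field is found for every color channel of any gauge group, at arbitrary field, temperature and density. The result is a gauge-independent sum over Landau levels with binomial weights, and at zero temperature all its terms are elementary. The strong-field limit is obtained, and the weak-field expansion is derived through order $H^{3/2}$ with an $O(H^2)$ remainder. This corrects the published coefficient of $\sqrt H$. The imaginary part and its thresholds are found exactly. Contrary to an earlier conclusion, it can be nonzero when only the lowest Landau level is filled, because of Cherenkov emission into the tachyonic gluon mode.
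\end{abstract}

The constant chromomagnetic field of Matinyan and Savvidy [1] is the simplest model of the gluon condensate in which quark and gluon propagators are known exactly. Radiative effects in this field differ from those of electrodynamics in two ways. The gluon may carry a charge with respect to the field, and the spectrum of a charged gluon contains the tachyonic Nielsen--Olesen mode [2].

Gluon emission by fast quarks in such a field was studied in [3]. For an ordinary magnetic field the fermion self-energy in a medium is well understood. The shift of the lowest level and the anomalous moment were considered in [4]. De Haas--van Alphen oscillations and the imaginary part of that shift were found in [5], and damping rates for all Landau levels in [6]. In the medium calculations [4--6] the exchanged boson is neutral.

The exchange of a charged gluon in a quark gas was considered by Zhukovskii, Levtchenko, Shoniya and Eminov [7], whose work is the closest to ours. For one channel of $SU(3)$ and one of $SU(2)$ they represented the shift by triple and double integrals. They evaluated it at $T=0$ when a single Landau level is filled, and estimated it in a weak field by keeping the first term of a series. They concluded that in the former case the shift is real.

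Here we solve this problem for all channels and any number of filled levels. The main results are the exact formula (8)--(10), the weak-field expansion (15) and the imaginary part (22). The neutral-gluon channel is that of electrodynamics and overlaps with [4, 5]. We carry it along because it is needed for the total shift.

Let the field be directed along $x_3$ and lie in the Cartan subalgebra. Each color then moves in an Abelian field. Denote the product of charge and field strength by $b>0$ for the external quark, so that $[\Pi_1,\Pi_2]=ib$, and by $b'$ for the intermediate quark. For the gluon this product is
$$\beta=b-b'.$$
A channel with external color $k$ and intermediate color $j$ has the factor $c=\sum_a|(T_a)_{jk}|^2$. For $SU(N)$ quarks, $c=1/2$ if $j\ne k$ and $c=(N-1)/2N$ if $j=k$. The total shift is the sum over channels.

The $SU(3)$ field of [7] acts on color 1 with $b=\bar gH/3$, and the channels are
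\begin{equation}
(b',c)=\left(-\tfrac23\bar gH,\ \tfrac12\right),\qquad
(b',c)=\left(\tfrac13\bar gH,\ \tfrac56\right),
\end{equation}
where the second combines colors 1 and 2. Only the first was calculated in [7]. The $SU(2)$ example of [7] has $b=gH$, $b'=0$, $c=1$.

As in [7], we calculate the part $\Delta E$ of the one-loop shift that is linear in the quark and antiquark occupation numbers
$$f_\sigma(E)=\left[e^{(E-\sigma\mu)/T}+1\right]^{-1},\qquad\sigma=\pm.$$
The chemical potential may depend on the channel. The mean field of the medium is included in the background. The vacuum shift and, at $T>0$, the term due to thermal gluons are not part of $\Delta E$.

Let $\psi_0$ be the ground state, of energy $m$, and let $\psi_a$ be the intermediate states, of energy $\sigma_aE_a$. The medium part of the quark propagator gives
\begin{equation}
\Delta E=-g^2c\sum_a\sigma_af_{\sigma_a}(E_a)\int d^3x\,d^3x'\,
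j_a^{\mu}(x)^*\,G_{\mu\nu}(\omega_a;x,x')\,j_a^\nu(x'),
\end{equation}
where $j_a^\mu=\bar\psi_a\gamma^\mu\psi_0$ and $\omega_a=m-\sigma_aE_a+i0$. We use the retarded continuation, so that damping corresponds to $\im\Delta E<0$. In the background Feynman gauge
$$G_{\mu\nu}=g_{\mu\nu}\left(p^2+\Pi_\perp^2-2\beta S_3-\omega^2\right)^{-1}.$$
Here $p$ is the momentum along the field, $S_3=0$ for the components $\mu=0,3$, and $S_3=\pm1$ for the two circular transverse components.

The background solves the Yang--Mills equations, so the vector wave operator acting on $D_\mu\phi$ equals $D_\mu$ acting on the scalar wave operator applied to $\phi$. A change of the gauge parameter therefore adds to $G_{\mu\nu}$ a multiple of $D_\mu(D^2)^{-2}D_\nu$. The two Dirac equations give $D_\mu j_a^\mu=0$. Hence every term of (2) is independent of the gauge parameter.

To evaluate (2), write $\psi_0=u\varphi_0$. Here $\varphi_0$ is a lowest Landau orbital with $p=0$, and $\gamma^0u=\Sigma_3u=u$. The sum of $\psi_a\bar\psi_a$ over an energy level is the projector on that level multiplied by
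$$\frac{\sigma E\gamma^0-p\gamma^3-\boldsymbol\gamma_\perp\boldsymbol\Pi_\perp+m}{2\sigma E}.$$
The term with $\boldsymbol\gamma_\perp$ drops out, since it leaves an odd number of transverse matrices between $\bar u$ and $u$, and such a product anticommutes with $\Sigma_3$. The remaining terms give two contributions.

The components $\mu=0,3$ leave the spin unchanged ($s=+$), and their contraction gives $2m$. The transverse components reverse the spin ($s=-$) and select the gluon with $S_3=+1$. Their contraction gives $2(m-\sigma E)$.

Let $n$ and $l$ label the orbital Landau levels of the intermediate quark and of the gluon, and put
\begin{equation}
\begin{gathered}
X=(2n+1)|b'|,\qquad Y=(2l+1)|\beta|,\\
\varepsilon_s=X-sb',\qquad M_s^2=Y-(1-s)\beta,\qquad\delta_s=\varepsilon_s-M_s^2 .
\end{gathered}
\end{equation}
We omit the index $s$ where no confusion can arise. The quark energy is $E=\sqrt{m^2+p^2+\varepsilon}$, and the gluon denominator is
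$$M^2+p^2-(m-\sigma E)^2=2m(\sigma E-E_*),\qquad E_*=m+\frac{\delta}{2m}.$$
The tachyonic mode corresponds to $\beta>0$, $s=-$, $l=0$, for which $M^2=-\beta$. Formula (2) becomes
\begin{equation}
\Delta E=-g^2c\sum_{n,l}W_{nl}\sum_{s,\sigma}\int\frac{dp}{2\pi E}\,
\frac{f_\sigma(E)\,N_s}{2m(\sigma E-E_*)+i\sigma0},
\end{equation}
with $N_+=m$ and $N_-=m-\sigma E$. The weight $W_{nl}$ is the expectation value in $\varphi_0$ of the product of the kernels of two Landau projectors.

For charge $b'$ the kernel is $(|b'|/2\pi)e^{-|b'|r^2/4}L_n(|b'|r^2/2)$ times the Schwinger phase, where $r$ is the transverse distance. The phases of charges $b'$ and $\beta$ multiply to the phase of charge $b$. The product therefore commutes with magnetic translations and has $\varphi_0$ as an eigenfunction. We read off the eigenvalue by applying the product to $e^{-br^2/4}$ at the origin:
$$W_{nl}=\frac{|b'\beta|}{2\pi}\int_0^\infty dv\,e^{-Bv}L_n(|b'|v)L_l(|\beta|v),$$
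where $B=\frac12(b+|b'|+|\beta|)=\max(b,|b'|,|\beta|)$. The generating function of the Laguerre polynomials gives
\begin{equation}
\sum_{n,l}W_{nl}z^nw^l=
\frac{|b'\beta|/2\pi}{B-(B-|b'|)z-(B-|\beta|)w+(B-|b'|-|\beta|)zw}.
\end{equation}
One coefficient in the denominator always vanishes, and the expansion yields
\begin{equation}
2\pi W_{nl}=\begin{cases}
|b'|\binom nl\left(\frac{|b'|}\beta\right)^l\left(\frac b\beta\right)^{n-l},&b'<0,\\[2mm]
\frac{b'\beta}b\binom{n+l}n\left(\frac\beta b\right)^n\left(\frac{b'}b\right)^l,&0<b'<b,\\[2mm]
|\beta|\binom ln\left(\frac{|\beta|}{b'}\right)^n\left(\frac b{b'}\right)^{l-n},&b'>b.
\end{cases}
\end{equation}
For a neutral gluon the variable $Y$ is continuous, and
\begin{equation}
\sum_lW_{nl}\longrightarrow\int_0^\infty\frac{dY}{4\pi}\,e^{-Y/2b}\,\frac{(Y/2b)^n}{n!}.
\end{equation}
For $b'=0$ the same holds with $(Y,n,l)$ replaced by $(X,l,n)$.

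Dividing $N_-$ by the denominator in (4), and writing $\alpha_s=g^2/4\pi$, we obtain the exact shift
\begin{equation}
\Delta E=-4\pi\alpha_sc\sum_{n,l}W_{nl}
\left[J(\varepsilon_+,\delta_+)-\frac{U(\varepsilon_-)}{2m}
-\frac{\delta_-}{2m^2}J(\varepsilon_-,\delta_-)\right],
\end{equation}
\begin{equation}
J=\sum_\sigma\int\frac{dp}{2\pi E}\,\frac{f_\sigma(E)}{2(\sigma E-E_*)+i\sigma0},\qquad
U=\sum_\sigma\int\frac{dp}{2\pi E}\,f_\sigma(E).
\end{equation}

For the degenerate gas, $T=0$, put $\mu=m\cosh\theta$, $p_F=m\sinh\theta$ and $m_\varepsilon=\sqrt{m^2+\varepsilon}$. Only terms with $m_\varepsilon<\mu$ contribute. The substitution $E=m_\varepsilon(1+t^2)/(1-t^2)$ makes both integrals elementary:
\begin{equation}
\begin{gathered}
J=\frac1{\pi\kappa}\arctan\frac{(m_\varepsilon+E_*)t_F}{\kappa},\qquad
U=\frac2\pi\,{\rm artanh}\,t_F,\\
\kappa^2=m_\varepsilon^2-E_*^2=M^2-\frac{\delta^2}{4m^2},\qquad
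t_F=\sqrt{\frac{\mu-m_\varepsilon}{\mu+m_\varepsilon}} .
\end{gathered}
\end{equation}
The branch is fixed by $E_*\to E_*-i0$. If $b'<0$, then $l\le n$. Thus for the $SU(3)$ channel of [7] the shift is a \emph{finite sum of elementary functions} at every field and density.

We begin the study of limiting cases with a strong field, $p_F^2\le2|b'|$, when only $\varepsilon=0$ is occupied. For $b'<0$ the single term $n=l=0$, $s=-$ survives, so the exchanged gluon is the tachyon. With $x=\beta/2m^2$ and $y=\mu/m$,
\begin{equation}
\begin{split}
\Delta E&=\frac{\alpha_sc|b'|}{\pi m}\int_0^\theta\frac{(\cosh u-1)\,du}{\cosh u-1-x+i0}\\
&=\frac{\alpha_sc|b'|}{\pi m}\Bigg\{\theta+\sqrt{\frac x{2+x}}
\Bigg[\ln\left|\frac{1-y(1+x)+\sqrt{(y^2-1)x(2+x)}}{y-1-x}\right|\\
&\hspace{5.5cm}-i\pi\,\Theta(y-1-x)\Bigg]\Bigg\},
\end{split}
\end{equation}
where $\Theta$ is the step function. The real part has the form of Eq.~(9) of [7], with one half of the prefactor printed there. Our normalization is checked by the zero-field limit below, which agrees with Eq.~(12) of [7]. The imaginary term is missing in [7].

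For $b'>0$ only $n=0$, $s=+$ survives, and
$$J=\frac m\pi\int_0^\theta\frac{du}{2m^2(\cosh u-1)+Y}.$$
Let $H\to\infty$ at fixed $\mu$. If $\beta\ne0$, then $YJ\to m\theta/\pi$ uniformly in $l$, and the sum of $W_{0l}/Y$ is the series for an inverse hyperbolic tangent. If $\beta=0$, formula (7) gives
\begin{equation}
\Delta E=-\frac{\alpha_scm}\pi\int_0^\theta du\,e^zE_1(z),\qquad z=\frac{m^2}b(\cosh u-1),
\end{equation}
where the exponential integral behaves as $E_1(z)=-\ln z+O(1)$ at small $z$. Together with (11), this yields
\begin{equation}
\Delta E\longrightarrow-\frac{\alpha_scm}\pi\times\begin{cases}
2\dfrac{|b'|}\beta(\sinh\theta-\theta),&b'<0,\\[3mm]
\theta\sqrt q\,\ln\left|\dfrac{1+\sqrt q}{1-\sqrt q}\right|,&q=\dfrac{b'}b>0,\ q\ne1,\\[3mm]
\theta\ln\dfrac b{m^2}+O(1),&b'=b.
\end{cases}
\end{equation}
The charged channels saturate. In a very strong field the total shift is therefore dominated by neutral gluons, which were left out in [7]. For the channels (1) it is $-(5\alpha_sm\theta/6\pi)\ln(\bar gH/m^2)+O(\alpha_sm)$.

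We turn to a weak field at $T=0$. Let $h=b/m^2\to0$, with $b'/b$ and $\mu/m>1$ fixed. Some care is needed here, because individual terms of (8) are infinite at the thresholds $E_*=m_\varepsilon$ and $E_*=\mu$. When $b'\beta\ne0$ we therefore fix any $K>3$ and require that all occupied terms satisfy
\begin{equation}
|E_*-m_\varepsilon|\ge mh^K,\qquad|E_*-\mu|\ge mh^K .
\end{equation}
This removes only a fraction $O(h^{K-3})$ of the field values between $h$ and $2h$. Indeed, $O(h^{-2})$ terms have $E_*>0$. Each removes a relative interval $O(h^{K-1})$, since at the respective thresholds $h\,\partial_h(m_\varepsilon-E_*)=-M^2/2m_\varepsilon$ and $h\,\partial_hE_*=\mu-m$. When $b'\beta=0$ the singularities are integrated over, and no condition is needed.

We shall show that
\begin{equation}
\begin{split}
\frac{\Delta E}{\alpha_sc}={}&\frac m{2\pi}\big[\sinh\theta\,(\cosh\theta-2)-3\theta\big]
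-\lambda(\tfrac12)\sqrt{|\beta|}\\
&+\frac b{2\pi m}\left[\frac23\coth\frac\theta2+\frac13\sinh\theta\,(\cosh\theta+5)+\theta\right]\\
&-\frac{b'}{2\pi m}\left[\coth\frac\theta2+\sinh\theta+\theta\right]\\
&+\frac{\sqrt{|\beta|}}{8m^2}\Big\{(4\beta+6b)\lambda(\tfrac12)
-(\beta+2b)\big[\lambda(\tfrac32)\sgn\beta-4\varsigma\big]\Big\}\\
&-\frac{\sqrt2\,|b'|^{3/2}}{\pi m}\,\frac{2m-\mu}{\mu(\mu-m)}\,
\zeta\!\left(-\frac12,\left\{\frac{p_F^2}{2|b'|}\right\}\right)+O(mh^2).
\end{split}
\end{equation}
Here $\lambda(a)=(1-2^{-a})\zeta(a)$, so that $\lambda(\frac12)\approx-0.4277$ and $\lambda(\frac32)\approx1.6888$. The constant $\varsigma$ equals $-i$ for $\beta>0$ and $-1$ for $\beta<0$. The last explicit term contains the Hurwitz function of a fractional part, and it is absent for $b'=0$.

In the derivation we set $m=1$ and write $\Delta E=-4\pi\alpha_sc\,I$. We use two tools.

The first is the statistical meaning of (6). At fixed $n$, the numbers $2\pi W_{nl}/|b'|$ are probabilities in $l$. At fixed $l$, the numbers $2\pi W_{nl}/|\beta|$ are probabilities in $n$. The distributions are binomial or negative binomial, and Poisson or gamma in the continuous cases. Their means and variances give
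\begin{equation}
\begin{aligned}
\langle\delta_+\rangle_n&=-b-b',&\langle\delta_-\rangle_n&=\beta,&{\rm Var}_n\delta&=2b(X+b'),\\
\langle\delta_+\rangle_l&=\beta,&\langle\delta_-\rangle_l&=\beta+2b,&{\rm Var}_l\delta&=2b(Y+\beta),
\end{aligned}
\end{equation}
where the subscript shows the index held fixed. At fixed $n$ the cumulant of order $k\ge2$ is $O(h^{k-1}X)$, and Bernstein's inequality for these distributions gives
\begin{equation}
{\rm Prob}(|\delta|>d)\le C\exp\left[-\frac{d^2}{Ch(X+d)}\right].
\end{equation}
The same statements hold at fixed $l$ with $Y$ in place of $X$. The letter $C$ denotes positive constants independent of $h$.

The second tool is the generalized Euler--Maclaurin formula [8]. For a smooth function $\phi$ of compact support, $0<v\le1$, $a\ne1,2,\dots$, and nodes $y_k=(k+v)\Delta$ with $\Delta\to0$,
\begin{equation}
\Delta\sum_{k\ge0}y_k^{-a}\phi(y_k)\sim\fp\int_0^\infty y^{-a}\phi\,dy
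+\sum_{r\ge0}\zeta(a-r,v)\,\Delta^{1-a+r}\,\frac{\phi^{(r)}(0)}{r!}.
\end{equation}
Here f.p.\ is the Hadamard finite part. For $a\le0$ the expansion is uniform in $v$.

Fix a small $\eta\ll\min(1,p_F^2)$ and a smooth cutoff $\chi(M^2)=\chi_0(M^2/\eta)$, equal to 1 for $M^2\le\eta/2$ and to 0 for $M^2\ge\eta$. By (17), the terms with $|\delta|>\eta/8$ have total weight $O(e^{-1/Ch})$. Under (14), both $J$ and $\delta J$ are bounded by a power of $1/h$. In the continuous cases their singularities, of inverse square root or logarithmic type, are integrable with such a bound. These terms may therefore be dropped, and they may be restored whenever moments are computed.

For the other terms we write
$$J=\frac{\chi(M^2)}{2\kappa}+J_{\rm reg}.$$
For $\varepsilon<3\eta/8$ we have $\chi=1$, and (10) gives
$$J_{\rm reg}=-\frac1{\pi\kappa}\arctan\frac\kappa{(m_\varepsilon+E_*)t_F},$$
which is analytic in $\kappa^2$. For $\varepsilon>\eta/4$, $\kappa^2$ is bounded away from zero. Thus $J_{\rm reg}$ is smooth in $(\varepsilon,\delta)$, except that near $\varepsilon=p_F^2$ it is $\sqrt{p_F^2-\varepsilon}$ times a smooth function. The same is true of $U$. Accordingly $I=I_{\rm reg}+I_{\rm sing}$.

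The regular part is the weighted sum of $F_+=J_{\rm reg}$ and $F_-=-\frac12(U+\delta J_{\rm reg})$, and we average it at fixed $n$. The second moment of $\delta$ is $2b\varepsilon+O(h^2)$, while the third and fourth are $O(h^2)$. Hence
$$\langle F_s\rangle_n=\left[F_s+\langle\delta_s\rangle_n\,\partial_\delta F_s
+b\varepsilon\,\partial_\delta^2F_s\right]_{\delta=0}+O(h^2).$$
The remaining sum runs over $\varepsilon=2|b'|\nu$, with $\nu\ge0$ if $sb'>0$ and $\nu\ge1$ otherwise. We apply (18) with $a=0$ at the lower end and with $a=-\frac12$ at the upper end. There $J-U/2$ at $\delta=0$ behaves as $\sqrt{p_F^2-\varepsilon}\,(2-\mu)/[2\pi\mu(\mu-1)]$. The result is
\begin{equation}
\begin{split}
I_{\rm reg}={}&\frac1{4\pi}\sum_s\left\{\int_0^{p_F^2}\!d\varepsilon
\left[F_s+\langle\delta_s\rangle_n\partial_\delta F_s+b\varepsilon\partial_\delta^2F_s\right]_{\delta=0}
+sb'F_s(0,0)\right\}\\
&+\frac{\sqrt2\,|b'|^{3/2}(2-\mu)}{4\pi^2\mu(\mu-1)}\,
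\zeta\!\left(-\frac12,\left\{\frac{p_F^2}{2|b'|}\right\}\right)+O(h^2).
\end{split}
\end{equation}

The singular part is the weighted sum of $\chi/2\kappa$ for $s=+$ and of $-\chi\delta/4\kappa$ for $s=-$. We average it at fixed $l$. For $|\delta|\le M$,
$$\frac1\kappa=\frac1M+\frac{\delta^2}{8M^3}+O\!\left(\frac{\delta^4}{M^5}\right),\qquad
\frac\delta\kappa=\frac\delta M+\frac{\delta^3}{8M^3}+O\!\left(\frac{\delta^4}{M^4}\right).$$

Suppose first that $\beta\ne0$. Every stable mode has $M^2\ge|\beta|$ and $Y\le3M^2$. By (17), the event $|\delta|>M$ has probability $O(e^{-1/C\sqrt h})$, so it is negligible under (14), or after integration if $b'=0$. Moreover, $\langle\delta^3\rangle_l=O(h^2M^2)$ and $\langle\delta^4\rangle_l=O(h^2M^4)$. The terms with $\delta^3$ and $\delta^4$ thus average to $O(h^2/M)$ and sum to $O(h^2)$. For the tachyon, $1/\kappa=-i\beta^{-1/2}[1+O(\delta^2/\beta)]$, and the correction contributes $O(h^{5/2})$. Using (16), we find
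\begin{equation}
I_{\rm sing}=\frac{|\beta|}{2\pi}\sum_l\left\{\chi(Y)
\left[\frac1{2\sqrt Y}+\frac{\beta(\beta+2b)+2bY}{16Y^{3/2}}\right]
-\chi(M_-^2)\frac{\beta+2b}{4M_-}\right\}+O(h^2),
\end{equation}
where $1/M_-=-i/\sqrt\beta$ for the tachyon.

By (18) with $v=\frac12$, each sum $|\beta|\sum_l\chi Y^{-a}$ equals $\frac12\fp\int\chi Y^{-a}dY+|\beta|^{1-a}\lambda(a)$, up to terms smaller than any power of $h$. The values of $M_-^2$ are those of $Y$, with $-\beta$ added if $\beta>0$ and with $|\beta|$ removed if $\beta<0$. This is the origin of $\varsigma$. Apart from the integrals of $\chi$, formula (20) therefore gives
$$\frac{\sqrt{|\beta|}}{2\pi}\left\{\frac{\lambda(\frac12)}2
+\frac{(\beta+2b)\lambda(\frac32)\sgn\beta}{16}+\frac{b\lambda(\frac12)}8
-\frac{\beta+2b}4\left[\lambda(\tfrac12)+\varsigma\right]\right\}.$$
Multiplied by $-4\pi$, these are the terms of (15) that contain $\sqrt{|\beta|}$.

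For $\beta=0$, formula (20) holds with $|\beta|\sum_l$ replaced by $\frac12\int dY$, but small $M=\sqrt Y$ requires a separate estimate. We must show that the remainders
$$\rho_+=\frac1\kappa-\frac1M-\frac{\delta^2}{8M^3},\qquad\rho_-=\frac\delta\kappa-\frac\delta M$$
contribute $O(h^2)$. Now $\delta=\varepsilon-Y$, with $\varepsilon=2bn$ for $s=+$ and $\varepsilon=2b(n+1)$ for $s=-$.

If $|\delta|>M$, then $\varepsilon\ge2b$, $0<\delta\le\varepsilon$ and $Y<\varepsilon^2$. The Poisson weight in (7) is at most $(eY/\varepsilon)^n$. Over this range of $Y$ the integrals of $1/|\kappa|$ and $1/M$ are $O(\varepsilon)$. Hence $\rho_+$ contributes $O(\varepsilon(e\varepsilon)^n)$ with $n\ge1$, and $\rho_-$ contributes $O(\varepsilon^2(e\varepsilon)^n)$ with $n\ge0$. Since $\varepsilon\le9\eta/8$ is small, both series in $n$ are $O(h^2)$.

If $|\delta|\le M$ and $Y<b^2$, the only term is $n=0$, $s=+$, for which $\rho_+=O(Y^{3/2})$ is negligible. If $|\delta|\le M$ and $Y>b^2$, we use the expansions above. The cubic term may be averaged over all $\delta$, because $|\delta|^3/M^3\le\delta^4/M^4$ on the added set. The Poisson moments are
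$$\langle\delta_+^4\rangle=O(h^2Y^2+h^3Y),\qquad
\langle\delta_-^3\rangle=O(h^2Y+h^3),\qquad
\langle\delta_-^4\rangle=O(h^2Y^2+h^3Y+h^4).$$
Divided by $Y^{5/2}$, $Y^{3/2}$ and $Y^2$ respectively, each has an integral $O(h^2)$ over $b^2<Y<\eta$. This establishes (20) for the neutral gluon.

It remains to collect the integer powers of $h$. At order zero, the integral of $\chi$ in (20) turns $J_{\rm reg}$ in (19) back into $J$. This gives
$$I_0=\int_{E<\mu}\frac{d^3p}{(2\pi)^3}\,\frac{2-E}{2E(E-1)}
=-\frac1{8\pi^2}\big[\sinh\theta\,(\cosh\theta-2)-3\theta\big],$$
which for $c=\frac12$ is the free-gas result, Eq.~(12) of [7].

At order $h$, substitute $J_{\rm reg}=J-\chi/2\kappa$ in the integral in (19) and take finite parts. Every integral containing $\chi$, there and in (20), is proportional to a half-odd power of $\eta$. The total does not depend on $\eta$, so these integrals cancel. The boundary value $J_{\rm reg}(0,0)=-\frac1{2\pi}\coth\frac\theta2$ is likewise the finite part of (9).

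We now insert (9) and combine $d\varepsilon\,dp$ into $d^3p$. The singular terms are homogeneous of even degree in the three-momentum, so cutoffs on $\varepsilon$ and on $\tau=E-1$ give the same finite part. With $N_+=1$ and $N_-=-\tau$,
$$I_1=\fp\sum_s\left\{\frac{sb'}{4\pi}\int_{E<\mu}\frac{dp}{2\pi E}\frac{N_s}{2\tau}
+\int_{E<\mu}\frac{d^3p}{(2\pi)^3E}\,N_s
\left[\frac{\langle\delta_s\rangle_n}{4\tau^2}+\frac{bp_\perp^2}{4\tau^3}\right]\right\}.$$
The angular average replaces $p_\perp^2$ by $\frac23\tau(\tau+2)$. Putting $\tau=\cosh u-1$, we obtain
\begin{equation}
I_1=\frac1{8\pi^2}\fp\int_0^\theta du\left[b'\left(\tau+2-\frac1\tau\right)
+b\left(\frac2{3\tau}-3-3\tau-\frac23\tau^2\right)\right].
\end{equation}
The integrals of $1/\tau$, $\tau$ and $\tau^2$ are $-\coth\frac\theta2$, $\sinh\theta-\theta$ and $\frac12(\sinh\theta\cosh\theta+3\theta)-2\sinh\theta$. They give the second and third lines of (15), which completes the derivation.

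The leading field correction in (15) is $+0.4277\,\alpha_sc\sqrt{|\beta|}$. For the $SU(2)$ example, the truncated series in Eq.~(15) of [7] gave $(2/\pi)\alpha_s\sqrt{gH}$, which has the correct sign and power but is about one and a half times too large. The exact coefficient does not depend on the density. The $\sqrt H$ term is therefore the leading correction also for $\mu\gg m$, where [7] gives only a term linear in $H$. The linear terms of (15) are the exchange contribution to the chromomagnetic moment of the ground state. The oscillating term extends the effect found in [5] to an arbitrary channel.

Finally we consider the imaginary part, at arbitrary $T$, $\mu$ and $H$. By (9), $J$ is real unless $p_*^2\equiv-\kappa^2>0$. In that case
$$\im J=-\frac{\sigma f_\sigma(|E_*|)}{2p_*},\qquad\sigma=\sgn E_* .$$
The tachyonic terms always have $p_*^2=\beta+\delta^2/4m^2>0$. Every other term with $s=-$ has a partner with $s=+$ and the same $\varepsilon$ and $M^2$. In each case of (6) and (7), the ratio of their weights is $\varepsilon/(M^2+\beta)$. Combining the partners, we obtain
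\begin{equation}
\begin{split}
\im\Delta E={}&-\frac{\pi\alpha_sc}{m^2}\,\Theta(\beta)\sum_n
\left[W_{n0}\,\frac{\delta\,f_+(E_*)}{p_*}\right]_{s=-,\ l=0}\\
&-2\pi\alpha_sc\sum_{s=+,\ p_*^2>0}W_{nl}\,\frac{\sigma f_\sigma(|E_*|)}{p_*}
\left[\frac{\varepsilon\delta}{2m^2(M^2+\beta)}-1\right],
\end{split}
\end{equation}
where the fraction in the last bracket is omitted for $\varepsilon=0$.

Every term of (22) is negative. In the first line $\delta=\varepsilon+\beta>0$. In the second line, $\sigma=-$ implies $\delta<0$, while $\sigma=+$ implies $\varepsilon>\delta>2mM$ and hence $\varepsilon\delta>4m^2M^2\ge2m^2(M^2+\beta)$. No cancellation is possible, so at $T=0$ the shift is complex if and only if some term has $m_\varepsilon<E_*<\mu$.

The second line of (22) describes the filling of the ground level by synchrotron emission, and annihilation with antiquarks. The first line describes Cherenkov emission. A tachyonic gluon with $|p|>\sqrt\beta$ has a real frequency and a spacelike longitudinal momentum. A quark can emit it and come to rest even from the lowest Landau level. This process needs no transition to an excited level, and so it escapes the argument for a real shift given in [7].

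For the channel of [7], in the range $p_F^2\le\frac43\bar gH$ considered there, we have exactly
\begin{equation}
\im\Delta E=-\frac{\alpha_s\bar gH}{3m}\sqrt{\frac{\bar gH}{4m^2+\bar gH}}\ \,
\Theta\!\left(\mu-m-\frac{\bar gH}{2m}\right).
\end{equation}
The threshold lies inside this range precisely when $\bar gH<\frac43m^2$. The conclusion of [7] thus holds for that channel in stronger fields and fails in weaker ones. For example, $\bar gH=m^2$ and $\mu^2=2.3\,m^2$ give $\im\Delta E=-\alpha_sm/(3\sqrt5)$.

The neutral channel opens as soon as its level $\varepsilon=2b$ is occupied, since $E_*$ then sweeps an interval beginning at $m_\varepsilon$ as $Y$ varies. This happens below the Cherenkov threshold in (23). For a common chemical potential, the total exchange shift of color 1 is therefore real if and only if
$$\mu^2-m^2\le\tfrac23\,\bar gH,$$
which is one half of the range stated in [7] for the charged channel.

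In a weak field the Cherenkov process dominates. By (15), each channel with $\beta>0$ gives
\begin{equation}
\im\Delta E=-\alpha_sc\,\frac{\sqrt\beta\,(\beta+2b)}{2m^2}+O(\alpha_smh^2),
\end{equation}
whose leading term does not depend on the density. The other channels give only $O(\alpha_smh^2)$. For the channels (1) the total is $-\frac5{12}\alpha_s(\bar gH)^{3/2}/m^2$.

All these results refer to one loop in a prescribed background, as do those of [7]. They do not include screening or the growth of the unstable gluon modes. In a real medium, the terms of (15) that contain $\sqrt{|\beta|}$ can be expected to apply only while $|\beta|$ exceeds the squared Debye mass. The expansions (13) and (15) have been derived at $T=0$, whereas (8) and (22) hold at any temperature.

\begin{thebibliography}{9}
\bibitem{1} G.~K. Savvidy, Phys. Lett. B {\bf 71} (1977) 133; S.~G. Matinyan and G.~K. Savvidy, Nucl. Phys. B {\bf 134} (1978) 539.
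\bibitem{2} N.~K. Nielsen and P. Olesen, Nucl. Phys. B {\bf 144} (1978) 376.
\bibitem{3} E.~V. Shuryak and I. Zahed, Phys. Rev. D {\bf 67} (2003) 054025; B.~G. Zakharov, JETP Lett. {\bf 88} (2008) 475; A. Dbeyssi, D. Al Dirani and H. Zaraket, arXiv:1111.4968.
\bibitem{4} P. Elmfors, D. Persson and B.-S. Skagerstam, {\it Thermal fermionic dispersion relations in a magnetic field}, hep-ph/9509418.
\bibitem{5} D. Persson, {\it Electron thermal self-energy in a magnetic field}, hep-ph/9511247.
\bibitem{6} R. Ghosh and I.~A. Shovkovy, {\it The fermion self-energy and damping rate in a hot magnetized plasma}, arXiv:2402.04307.
\bibitem{7} V.~Ch. Zhukovskii, K.~G. Levtchenko, T.~L. Shoniya and P.~A. Eminov, Moscow Univ. Phys. Bull. {\bf 51}, No.~1 (1996) 1; hep-ph/9810244.
\bibitem{8} I. Navot, J. Math. and Phys. {\bf 40} (1961) 271; J.~N. Lyness and B.~W. Ninham, Math. Comp. {\bf 21} (1967) 162.
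\end{thebibliography}

\end{document}
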